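\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\OSet}{\mathbf{OSet}}
\newcommand{\tg}{\mathsf{t}}

\title{A short proof of the comparison theorem\\ for elementary opetopic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Uemura defined opetopic sets by eight elementary axioms. He proved that
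the resulting opetopes agree with those of Kock, Joyal, Batanin, and
Mascari, and that their category agrees with Ho Thanh's. We give a
short constructive proof of this comparison, including the isomorphism
of polynomial monads. We show directly that Ho Thanh's category is the
terminal model of the axioms. The argument rests on one lemma about
substitution of trees.
\end{abstract}

\section{Introduction}

\emph{Opetopes} are the cell shapes in the theory of weak higher
categories of \citet{BD}. An opetope of positive dimension has finitely
many sources and one target. From dimension \(2\) on, the sources are
the nodes of a tree, and the target is obtained by composing that tree.
\emph{Opetopic sets} are complexes made of such cells.

There are many ways to make this precise. \citet{HMP} work with
multicategories, \citet{Leinster} with cartesian monads, and
\citet*{KJBM} with polynomial monads. Categories of opetopes are
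presented by generators and relations by \citet{Cheng} and, in the
polynomial setting, by \citet{HT}. Descriptions by chain complexes and
by partial orders are due to \citet{Steiner} and \citet{Leclerc},
respectively. \citet{Uemura} defines an opetopic set to be a graded
category satisfying eight axioms, and an opetope to be an opetopic set
with a terminal object. He proves that his opetopic sets are the
presheaves on his opetopes, that his category of opetopes is equivalent
to Ho Thanh's category \(\HH\), and that his opetopes form the
polynomial monads of \citet{KJBM}.

In this paper, we give a shorter proof of all three statements
(Theorems~\ref{thm-categories} and~\ref{thm-monads}). Uemura's proof,
the only earlier one we know, rebuilds the theory of opetopes from the
axioms. It shows that a rewriting procedure on arrows terminates,
axiomatizes boundaries and pasting diagrams, constructs substitution
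and grafting, verifies their laws, and then recognizes the Baez--Dolan
construction. We need none of these steps. We show that \(\HH\)
satisfies the axioms and that every opetopic set has exactly one
morphism to \(\HH\), which is a discrete fibration. Both facts come
from the same observation: in codimension \(3\), the relations
contributed by the target of an opetope are consequences of those
contributed by its sources (Lemma~\ref{lem-gluing}).

Section~\ref{sec-definitions} recalls the definitions being compared.
Section~\ref{sec-target} proves the observation and verifies the axioms
for \(\HH\). Section~\ref{sec-terminal} shows that \(\HH\) is terminal,
and Section~\ref{sec-equivalence} deduces the comparison. We quote only
three standard facts: the recursive decomposition of finite trees, the
explicit form of the Baez--Dolan construction, and the equivalence
between presheaves and discrete fibrations.

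No result of \citet{Uemura} is assumed, but several ideas are his: that
the opetopes should form the terminal opetopic set, the tree attached
to a cell, the reduction to codimension \(3\), and the bijection in
Proposition~\ref{prop-target}, which he derives from the axioms.
Lemma~\ref{lem-rigid} is known; see \citet{Kock} and
\citet[Section~8.1]{Uemura}. The source horns of
Section~\ref{sec-monads} are studied under the name of spines by
\citet{HTLS}.

\paragraph{Foundations}

Like the original, our proof uses neither excluded middle nor choice. A
set is finite if it is in bijection with some \(\{1,\dots,m\}\).
Opetopic sets are small. We identify structures that are uniquely
isomorphic. This is automatic in univalent foundations; in set theory,
one may represent a decorated tree canonically by naming each node and
edge after its path to the root.

\section{Definitions of opetopes}
\label{sec-definitions}

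We recall the axiomatic definition, then the polynomial one. The
composite \(f\circ g\) is often written \(fg\).

\subsection{Opetopic sets}

\begin{definition}
A \emph{preopetopic set} is a small category with a set of objects,
each having a \emph{degree} in \(\mathbb{N}\), such that no arrow lowers
the degree and only identities preserve it. An arrow that raises the
degree by \(k\) is a \emph{\(k\)-step arrow}. As part of the structure,
the \(1\)-step arrows are partitioned into \emph{source arrows} and
\emph{target arrows}. A composable pair of \(1\)-step arrows is
\emph{homogeneous} if the two are of the same kind, and
\emph{heterogeneous} otherwise. A \emph{morphism} is a functor that
preserves degrees, source arrows, and target arrows.
\end{definition}

\begin{definition}[{\citealp[Sections~2 and~4]{Uemura}}]
A preopetopic set is an \emph{opetopic set} if the following hold.
\begin{enumerate}[label=\textbf{O\arabic*.}]
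\item The \(1\)-step arrows into each object form a finite set.
\item Each object of degree \(\ge1\) receives exactly one target arrow.
  We denote every target arrow by \(t\).
\item Each object of degree \(1\) receives exactly one source arrow.
\item Each \(2\)-step arrow is the composite of exactly one homogeneous
  pair.
\item Each \(2\)-step arrow is the composite of exactly one
  heterogeneous pair.
\item If \(\deg x\ge2\), some \(2\)-step arrow \(r\) into \(x\) can be
  reached from every \(2\)-step arrow into \(x\) by finitely many
  replacements \(vs\rightsquigarrow vt\), with \(v\) and \(s\) source
  arrows.
\item If \(t\colon y\to x\) is a target arrow, \(u,u'\colon z\to y\)
  have at least two steps, and \(tu=tu'\), then \(u=u'\).
\item For \(k\ge3\), each \(k\)-step arrow can be written \(fg\) with
  \(g\) a \(1\)-step arrow.
\end{enumerate}
An \emph{opetope of degree \(n\)} is an opetopic set that has a terminal
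object of degree \(n\). We write \(\OSet\) for the category of opetopic
sets and \(\OO\) for its full subcategory of opetopes.
\end{definition}

\subsection{Trees and polynomial monads}

A (finitary) \emph{polynomial} \(P\) has a set of \emph{colours} and a
set of \emph{operations}. Each operation has a finite set of
\emph{inputs} and one \emph{output}, denoted by \(t\). The inputs and
the output are its \emph{ports}, and each port has a colour.

\begin{definition}[\citealp{Kock}]
A \emph{\(P\)-tree} \(T\) has a finite set of \emph{nodes}, decorated by
operations, and a finite set \(E(T)\) of \emph{edges}, decorated by
colours, with a distinguished \emph{root} edge. For each node \(v\) and
each port \(h\) of its decoration, it has an edge \([v,h]\) of the same
colour as \(h\). We require the following.
\begin{enumerate}[label=\textbf{T\arabic*.}]
\item The map \((v,h)\mapsto[v,h]\), restricted to inputs \(h\), is a
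  bijection onto the edges other than the root.
\item The map \(v\mapsto[v,t]\) is injective. The edges outside its
  image are the \emph{leaves}.
\item The root can be reached from every edge by finitely many
  replacements \([v,h]\rightsquigarrow[v,t]\), with \(h\) an input.
\end{enumerate}
A \emph{map} of \(P\)-trees sends nodes to nodes and edges to edges,
and preserves decorations, the edges \([v,h]\), the root, and leaves.
\end{definition}

If the root is a leaf, the tree is a single edge. Otherwise it consists
of a \emph{bottom node}, whose output edge is the root, and a smaller
tree rooted at each input edge of that node \citep[Section~1.1]{Kock}.
This justifies \emph{induction from the leaves}: a property holds for
all edges if it holds for the leaves, and holds for the output edge of
a node whenever it holds for all the input edges.

\begin{lemma}
\label{lem-rigid}
There is at most one map \(S\to T\) between two \(P\)-trees, and any
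such map is an isomorphism.
\end{lemma}
\begin{proof}
We use induction on \(S\). If the root of \(S\) is a leaf, so is that
of \(T\), and both trees are single edges. Otherwise a map sends the
bottom node to the bottom node. These have the same decoration, and for
each of its inputs the map restricts to a map between the corresponding
subtrees. Apply the induction hypothesis to these restrictions.
\end{proof}

We therefore identify isomorphic \(P\)-trees.

Let \(M\) be a polynomial monad. Every \(M\)-tree \(T\) has a
\emph{composite} \(\tg T\), an operation of \(M\) whose inputs
correspond to the leaves of \(T\). The composite of a single edge is
the unit at its colour. The composite of any other tree is the product
of the decoration of the bottom node with the composites of the
subtrees; its inputs are those of these composites, and so correspond
recursively to the leaves. For a port \(h\) of \(\tg T\), we write
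\([t,h]\) for the root of \(T\) if \(h=t\), and for the leaf
corresponding to \(h\) otherwise. This edge has the same colour as
\(h\).

The \emph{Baez--Dolan construction} \(M^+\) is the polynomial monad
whose algebras are the polynomial monads over \(M\) with the same
colours. We use it in its explicit form \citep[Section~3]{KJBM}.
\begin{enumerate}[label=\textbf{B\arabic*.}]
\item The colours of \(M^+\) are the operations of \(M\), and its
  operations are the \(M\)-trees. The inputs of \(T\) are its nodes,
  coloured by their decorations. The output has colour \(\tg T\).
\item The unit at \(b\) is the tree with one node \(v\), decorated by
  \(b\). Its composite is \(b\), and it has one edge \([v,h]=[t,h]\) for
  each port \(h\) of \(b\).
\item Multiplication is substitution into nodes. Suppose that each node
  \(v\) of \(T\) is decorated by the composite of a tree \(U_v\). The
  product \(T\{U_v\}\) has as nodes the nodes of all the \(U_v\), and
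  \begin{equation}
  \label{eq-subst}
    E(T\{U_v\})=\Bigl(E(T)\sqcup\coprod_v E(U_v)\Bigr)\Big/
    \bigl([v,h]_T\sim[t,h]_{U_v}\bigr).
  \end{equation}
  For a node \(u\) of \(U_v\), its edge \([u,h]\) is the class of
  \([u,h]_{U_v}\). Its composite is \(\tg T\), and its edge \([t,h]\) is
  the class of \([t,h]_T\).
\end{enumerate}

\subsection{The category of shapes}

Let \(Z^0\) be the identity monad on sets, which has one colour and one
operation, with one input. Put \(Z^{n+1}=(Z^n)^+\). The colours of
\(Z^n\) are the \(n\)-dimensional opetopes of \citet{KJBM}. To keep
them apart from the objects of \(\OO\), we call them \emph{shapes of
degree \(n\)}.

A shape \(\omega\) of degree \(n\ge1\) is an operation of \(Z^{n-1}\).
We view each of its ports \(f\) as an arrow \(\omega_f\to\omega\), where
\(\omega_f\) is the colour of \(f\). Inputs are source arrows and the
output is a target arrow. If \(n\ge2\), then \(\omega\) is also a
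\(Z^{n-2}\)-tree, its inputs are its nodes, and
\(\omega_t=\tg\omega\). Thus an edge \([f,g]\) of \(\omega\) is defined
for every port \(f\) of \(\omega\) and every port \(g\) of \(\omega_f\).
By T1 and T2, each edge is \([f,g]\) for exactly one homogeneous pair
and exactly one heterogeneous pair.

\begin{definition}[{\citealp[Definition~3.6]{HT}}]
The category \(\HH\) has the shapes as objects and is generated by the
ports, subject to \(fg=f'g'\) whenever \([f,g]=[f',g']\).
\end{definition}

There is one nontrivial relation for each edge. Ho Thanh calls it
(Inner), (Glob1), (Glob2), or (Degen), according as the edge is neither
the root nor a leaf, only the root, only a leaf, or both.

A \(k\)-step arrow of \(\HH\) is a composable word \(f_1\cdots f_k\) of
ports, taken up to \emph{moves}; a move \emph{at position \(i\)} applies
a relation to \(f_if_{i+1}\). In particular, the \(1\)-step arrows into
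\(\omega\) are its ports and the \(2\)-step arrows are its edges, so we
may write \(fg\) for \([f,g]\).

\section{Faces of the target}
\label{sec-target}

We show that \(\HH\) is an opetopic set (Corollary~\ref{cor-H}). The
only axiom that takes work is O7. We begin with \(3\)-step arrows.

\begin{construction}
Let \(\omega\) be a shape of degree \(\ge3\). A \emph{side} of
\(\omega\) is a pair \((e,h)\) of an edge \(e\) and a port \(h\) of the
colour of \(e\). For a port \(f\) of \(\omega\), the
\emph{\(f\)-relations} between sides are
\[
  (fg,h)\sim(fg',h')\qquad\text{whenever \(gh=g'h'\) in \(E(\omega_f)\).}
\]
By the definition of \(\HH\), the \(3\)-step arrows into \(\omega\) are
the sides modulo the \(f\)-relations for all ports \(f\). Let
\(Q(\omega)\) be the set of sides modulo the \(v\)-relations for nodes
\(v\) only.
\end{construction}

\begin{example}
A shape of degree \(3\) is a planar tree, and each edge has a left side
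and a right side. The \(v\)-relations join the sides that meet in a
corner at \(v\). So \(Q(\omega)\) is the set of regions into which the
tree cuts the plane, when its root and leaves run to infinity. If there
are \(m\) leaves, there are \(m+1\) regions, one for each edge of the
linear tree \(\tg\omega\).
\end{example}

\begin{lemma}
\label{lem-gluing}
Let \(\omega\) be a shape of degree \(\ge3\). There is a bijection
\(q\colon Q(\omega)\to E(\tg\omega)\) such that \(q(tg,h)=gh\) for every
port \(g\) of \(\tg\omega\) and every port \(h\) of its colour.
\end{lemma}
\begin{proof}
We use induction on the tree \(\omega\). Suppose that it is a single
edge of colour \(b\). Then \(Q(\omega)\) is the set of ports of \(b\),
the tree \(\tg\omega\) is the unit at \(b\), and the claim is B2.

Otherwise, let \(r\) be the bottom node and \(T=\omega_r\) its
decoration. For each node \(v\) of \(T\), let \(\omega^v\) be the subtree
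of \(\omega\) with root \(rv\), and put \(U_v=\tg\omega^v\). Then
\(\tg\omega=T\{U_v\}\). The edges of \(\omega\) are \(rt\) and those of
the \(\omega^v\), and the \(r\)-relations say that the class of
\((rg,h)\) depends only on \(gh\in E(T)\). A function on \(Q(\omega)\)
therefore amounts to a function on \(E(T)\) and a function on each
\(Q(\omega^v)\), taking equal values at \(vh\) and \((rv,h)\). That is,
\[
  Q(\omega)\cong\Bigl(E(T)\sqcup\coprod_v Q(\omega^v)\Bigr)\Big/
  \bigl(vh\sim(rv,h)\bigr).
\]
The induction hypothesis identifies \(Q(\omega^v)\) with \(E(U_v)\).
Since \(rv\) is the root \(tt\) of \(\omega^v\), it identifies
\((rv,h)\) with \(th\in E(U_v)\). The quotient thus becomes
\eqref{eq-subst}, and this defines the bijection \(q\).

It remains to compute \(q(tg,h)\). If \(g=t\), then \((tg,h)=(rt,h)\)
goes to the class of \(th\in E(T)\), which is the edge \(th\) of
\(\tg\omega\) by B3. Otherwise \(g\) is a node of some \(U_v\), and the
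leaf \(tg\) of \(\omega\) is the leaf \(tg\) of \(\omega^v\). Then
\((tg,h)\) goes to the class of \(gh\in E(U_v)\), which is the edge
\(gh\) of \(\tg\omega\).
\end{proof}

\begin{corollary}
\label{cor-redundant}
Let \(\omega\) be a shape of degree \(\ge3\).
\begin{enumerate}
\item A function on the sides of \(\omega\) that respects the
  \(v\)-relations for all nodes \(v\) also respects the \(t\)-relations.
\item Each \(3\)-step arrow \(a\) into \(\omega\) is \(t\overline{a}\) for
  a unique \(2\)-step arrow \(\overline{a}\).
\end{enumerate}
\end{corollary}
\begin{proof}
The two members of a \(t\)-relation have the same image under \(q\), so
they are equal in \(Q(\omega)\). This proves the first claim and shows
that \(Q(\omega)\) is the set of \(3\)-step arrows into \(\omega\). The
second claim follows because \(q^{-1}(gh)=tgh\).
\end{proof}

The first claim lets us extend the second to longer arrows.

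\begin{proposition}
\label{prop-target}
Let \(k\ge3\). Each \(k\)-step arrow of \(\HH\) is \(tu\) for a unique
\((k-1)\)-step arrow \(u\).
\end{proposition}
\begin{proof}
We may assume \(k\ge4\). For a word of ports ending at \(\omega\), put
\[
  \rho(f_1,\dots,f_k)=\overline{f_1f_2f_3}\,f_4\cdots f_k.
\]
Then \(t\rho(f_1,\dots,f_k)=f_1\cdots f_k\) and
\(\rho(t,f_2,\dots,f_k)=f_2\cdots f_k\). It thus suffices to show that
\(\rho\) is invariant under moves. This is clear at every position but
\(3\). There it is the following property of the edge \(e=f_1f_2\):
\begin{equation}
\label{eq-edge}
  \overline{eh}\,l=\overline{eh'}\,l'
  \qquad\text{for all ports with \(hl=h'l'\).}
\end{equation}
We prove \eqref{eq-edge} by induction from the leaves of \(\omega\). For
a leaf \(e=tg\), it reads \(ghl=gh'l'\) and so holds. Let \(v\) be a
node. The shape \(\omega_v\) has degree \(\ge3\), and we consider the
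function
\[
  (d,l)\longmapsto\overline{vd}\,l
\]
on its sides. For a port \(g\) of \(\omega_v\), this function respects
the \(g\)-relations precisely when \eqref{eq-edge} holds for \(e=vg\).
By Corollary~\ref{cor-redundant}(1) for \(\omega_v\), if
\eqref{eq-edge} holds for all input edges of \(v\), then it holds for
the output edge \(vt\).
\end{proof}

\begin{corollary}
\label{cor-H}
\(\HH\) is an opetopic set.
\end{corollary}
\begin{proof}
O1--O3 and O8 hold by construction. O4, O5, and O6 follow from T1, T2,
and T3, respectively. O7 follows from Proposition~\ref{prop-target}.
\end{proof}

\section{The terminal opetopic set}
\label{sec-terminal}

Fix an opetopic set \(A\). We show that it has a unique morphism to
\(\HH\) (Theorem~\ref{thm-terminal}), which we first construct on
objects and \(1\)-step arrows. In this section, composition in \(A\) is
always written with \(\circ\), and juxtaposition refers to \(\HH\).

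\begin{definition}
A \emph{labelling} of \(A\) assigns to each object \(x\) a shape \(|x|\)
of the same degree, and to each source or target arrow
\(f\colon y\to x\) a port \(|f|\colon|y|\to|x|\) of the same kind, in
such a way that
\begin{equation}
\label{eq-label}
  f\circ g=f'\circ g'\quad\Longrightarrow\quad|f||g|=|f'||g'|.
\end{equation}
By O4, it then also acts on \(2\)-step arrows. It is \emph{exact} if,
for every \(x\) and for \(k=1,2\), it maps the \(k\)-step arrows into
\(x\) bijectively to the \(k\)-step arrows into \(|x|\).
\end{definition}

Let \(A_{<n}\) be the full subcategory on the objects of degree \(<n\).
It is again an opetopic set.

\begin{construction}
\label{cst-tree}
Suppose that \(A_{<n}\) has an exact labelling. For \(y\in A_{<n}\), we
use it to identify the \(1\)-step arrows into \(y\) with the ports of
\(|y|\). For \(x\in A\) of degree \(m\), where \(2\le m\le n\), define
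\(T(x)\) as follows. Its nodes are the source arrows into \(x\) and its
edges are the \(2\)-step arrows into \(x\). Each is decorated by the
label of its domain. The root is \(t\circ t\), and \([v,h]=v\circ h\).
\end{construction}

\begin{lemma}
\label{lem-tree}
In Construction~\ref{cst-tree}, the following hold.
\begin{enumerate}
\item \(T(x)\) is a \(Z^{m-2}\)-tree. Its leaves are the edges
  \(t\circ g\) with \(g\) a source arrow, and these are distinct for
  distinct \(g\).
\item If the labelling is defined at \(x\), or is extended to \(x\),
  then \(v\mapsto|v|\) and \(f\circ g\mapsto|f||g|\) form an isomorphism
  of trees \(T(x)\to|x|\).
\end{enumerate}
\end{lemma}
\begin{proof}
Finiteness follows from O1 and O4. O4 gives T1, and O5 gives T2 and the
description of the leaves. By O4, no replacement in O6 applies to
\(t\circ t\). Hence \(r=t\circ t\) there, which gives T3. The
assignments in the second claim preserve decorations, the edges
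\([v,h]\), the root, and leaves, so Lemma~\ref{lem-rigid} applies.
\end{proof}

\begin{proposition}
\label{prop-label}
\(A\) has a unique labelling, and it is exact.
\end{proposition}
\begin{proof}
Suppose that the claim holds for \(A_{<n}\). We show that the labelling
extends uniquely to each object \(x\) of degree \(n\) and the \(1\)-step
arrows into it, and remains exact. For \(n\le1\) there is only one shape
of degree \(n\), and this follows from O2 and O3.

Let \(n\ge2\) and put \(\omega=T(x)\), a shape of degree \(n\). By
Lemmas~\ref{lem-tree} and~\ref{lem-rigid}, the only candidate is
\(|x|=\omega\), \(|v|=v\), \(|t|=t\), and it is exact if it is a
labelling. Let \(y\) be the domain of the target arrow into \(x\). The
root and the leaves of \(\omega\) are indexed by the ports of
\(\tg\omega\), and by Lemma~\ref{lem-tree}(1) also by the ports of
\(|y|\). So there is a bijection \(\beta\) from the former ports to the
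latter, preserving colours and the output, such that
\[
  [t,g]=t\circ\beta(g).
\]
We claim that \(\tg\omega=|y|\) and that \(\beta\) is the identity. This
will finish the proof: \(|t|\) then has the required domain, and
\(f\circ g=[f,g]\) for every port \(f\) of \(\omega\), which gives
\eqref{eq-label}.

For \(n=2\) the claim holds because there is one shape of degree \(1\)
and it has one input. Let \(n\ge3\), and consider the function
\((e,h)\mapsto e\circ h\) from the sides of \(\omega\) to the arrows
into \(x\). It respects the \(v\)-relations for every node \(v\), by
exactness at the domain of \(v\). By Corollary~\ref{cor-redundant}(1)
it respects the \(t\)-relations:
\[
  gh=g'h'\ \text{in}\ E(\tg\omega)\quad\Longrightarrow\quad
  t\circ\beta(g)\circ h=t\circ\beta(g')\circ h'.
\]
By O7 we may cancel \(t\). Thus \(gh\mapsto\beta(g)\circ h\) is a
well-defined function from the edges of \(\tg\omega\) to those of
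\(T(y)\). Together with \(\beta\) on nodes, it is a map of trees: it
preserves decorations, the case where \(g\) is a node shows that it
preserves the edges \([g,h]\), and the case \(g=t\) shows that it
preserves the root and leaves. Since \(T(y)=|y|\) by
Lemma~\ref{lem-tree}(2), the claim follows from Lemma~\ref{lem-rigid}.
\end{proof}

Recall that a functor \(p\) is a \emph{discrete fibration} if, for every
object \(x\), it maps the arrows into \(x\) bijectively to the arrows
into \(p(x)\).

\begin{theorem}
\label{thm-terminal}
Every opetopic set \(A\) has a unique morphism to \(\HH\), and this
morphism is a discrete fibration.
\end{theorem}
\begin{proof}
By O4 and O8, the \(1\)-step arrows generate \(A\). A morphism to \(\HH\)
restricts to a labelling, so there is at most one by
Proposition~\ref{prop-label}.

Take the labelling of \(A\). By exactness on \(1\)-step arrows, a word
of ports ending at \(|x|\) lifts to a unique word of \(1\)-step arrows
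ending at \(x\). By exactness on \(2\)-step arrows, a move does not
change the composite of the lift. We obtain a surjection \(c_x\) from
the arrows into \(|x|\) to the arrows into \(x\), preserving the number
of steps.

We show by induction on \(k\) that every \(c_x\) is injective on
\(k\)-step arrows. For \(k\le2\) this follows from exactness. For
\(k\ge3\), Proposition~\ref{prop-target} lets us write two \(k\)-step
arrows into \(|x|\) as \(tu\) and \(tu'\). Their images are
\(t\circ c_y(u)\) and \(t\circ c_y(u')\), where \(t\colon y\to x\). If
these are equal, then \(c_y(u)=c_y(u')\) by O7, and so \(u=u'\).

The inverse bijections \(c_x^{-1}\) send \(f_1\circ\dots\circ f_k\) to
\(|f_1|\cdots|f_k|\). They therefore form a morphism \(A\to\HH\), and it
is a discrete fibration.
\end{proof}

\section{Equivalence of the definitions}
\label{sec-equivalence}

We deduce the comparison, first for the categories and then for the
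polynomial monads.

\subsection{Equivalence of categories}

\begin{theorem}
\label{thm-categories}
Taking categories of elements is an equivalence from the category of
presheaves on \(\HH\) to \(\OSet\). It restricts to an equivalence
\(\HH\simeq\OO\) sending \(\omega\) to \(\HH/\omega\). In particular,
opetopic sets are the presheaves on \(\OO\), and the opetopes of degree
\(n\) are, up to unique isomorphism, the colours of \(Z^n\).
\end{theorem}
\begin{proof}
Let \(p\colon A\to\HH\) be a discrete fibration, and pull back degrees
and the kinds of \(1\)-step arrows along \(p\). Each of O1--O8 concerns
only the arrows into one object and their factorizations, and \(p\)
induces isomorphisms \(A/x\cong\HH/p(x)\). So \(A\) is an opetopic set
by Corollary~\ref{cor-H}. Every functor over \(\HH\) between two such
categories is a morphism of opetopic sets. Conversely, by
Theorem~\ref{thm-terminal}, every opetopic set arises in this way and
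every morphism lies over \(\HH\). Hence \(\OSet\) is equivalent to the
category of discrete fibrations over \(\HH\), that is, of presheaves on
\(\HH\).

A presheaf is representable exactly when its category of elements has a
terminal object. The Yoneda lemma thus gives \(\HH\simeq\OO\). This
equivalence preserves degrees, and the only isomorphisms in \(\HH\) are
the identities.
\end{proof}

\subsection{Isomorphism of polynomial monads}
\label{sec-monads}

\citet[Section~8.1]{Uemura} arranges the opetopes into polynomials
\(P_n\). The colours of \(P_n\) are the opetopes of degree \(n\), and the
operations are the opetopes \(A\) of degree \(n+1\). The ports of \(A\)
are the \(1\)-step arrows \(x\to *\) into its terminal object, coloured
by \(A/x\), with the target arrow as output.
Theorem~\ref{thm-categories} identifies \(P_n\) with the underlying
polynomial of \(Z^n\). We show that the monad structures agree as well
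(Theorem~\ref{thm-monads}). From now on, we treat opetopic sets as
presheaves on \(\HH\) and write the action of an arrow \(f\) as
\(x\cdot f\).

\begin{construction}
For a shape \(\omega\), we define subpresheaves
\(\Lambda^-\omega\subseteq\Lambda\omega\subseteq\partial\omega\) of the
representable presheaf \(\HH/\omega\). The \emph{boundary}
\(\partial\omega\) omits the identity. The \emph{source horn}
\(\Lambda\omega\) also omits \(t\). Finally, \(\Lambda^-\omega\) consists
of the arrows with at least two steps. Composition with a port \(f\) of
\(\omega\) gives a morphism \(\partial\omega_f\to\Lambda^-\omega\).
\end{construction}

Uemura specifies the unit \(\eta\) and the multiplication \(\mu\) of
\(P_n\) by the source horns of their values. In our notation, his
conditions are the following.
\begin{enumerate}[label=\textbf{M\arabic*.}]
\item For \(b\) of degree \(n\), we have \(\Lambda(\eta b)\cong\HH/b\).
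  The leaves and the root correspond to the inputs and the output of
  \(b\).
\item Let \(\omega\) have degree \(n+1\), and for each input \(v\) of
  \(\omega\) let \(\psi^v\) be a shape whose output has colour
  \(\omega_v\). There is a pushout
  \[
  \begin{tikzcd}
    \coprod_v\partial\omega_v \arrow[r,"(v)_v"] \arrow[d,"\coprod t"'] &
    \Lambda^-\omega \arrow[d] \\
    \coprod_v\Lambda\psi^v \arrow[r] &
    \Lambda\bigl(\mu(\omega,\psi)\bigr).
  \end{tikzcd}
  \]
  The leaves and the root of \(\mu(\omega,\psi)\) are the images of
  those of \(\omega\). The bottom morphism, in degree \(n\), is the
  bijection between the inputs of the \(\psi^v\) and those of
  \(\mu(\omega,\psi)\).
\end{enumerate}
For \(n=0\) the clauses on leaves and roots are empty.

\begin{lemma}
\label{lem-horn}
Let \(\omega\) be a shape of degree \(\ge2\) and \(X\) a presheaf on
\(\HH\).
\begin{enumerate}
\item A morphism \(\Lambda^-\omega\to X\) amounts to elements
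  \(x_e\in X(\operatorname{dom}e)\), one for each edge, such that
  \(x_{vg}\cdot h=x_{vg'}\cdot h'\) whenever \(v\) is a node and
  \(gh=g'h'\).
\item A morphism \(\Lambda\omega\to X\) amounts to elements
  \(x_a\in X(\operatorname{dom}a)\), one for each node or edge \(a\),
  such that \(x_v\cdot g=x_{vg}\) for every node \(v\) and every port
  \(g\) of \(\omega_v\).
\end{enumerate}
\end{lemma}
\begin{proof}
A morphism with values \(x_e\) must send \(f_1\cdots f_k\) to
\(x_{f_1f_2}\cdot f_3\cdots f_k\). This formula is invariant under moves
at every position but \(2\). Moves at position \(2\) occur only if
\(\deg\omega\ge3\), and invariance under them means that
\((e,h)\mapsto x_e\cdot h\) respects the \(f\)-relations for all ports
\(f\). By Corollary~\ref{cor-redundant}(1) it is enough to ask this for
nodes, which proves the first claim.

An extension to \(\Lambda\omega\) is a choice of elements \(x_v\) with
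\(x_v\cdot g=x_{vg}\). These equations give
\(x_{vg}\cdot h=x_v\cdot gh\), so they imply the condition in the first
claim.
\end{proof}

\begin{theorem}
\label{thm-monads}
For every \(n\ge0\), exactly one unit and one multiplication on \(P_n\)
satisfy M1 and M2, namely those of \(Z^n\). Thus \(P_n\cong Z^n\) as
polynomial monads.
\end{theorem}
\begin{proof}
For \(n=0\) there is one operation, with one input. Its source horn is a
point and the top row in M2 is empty, so the claim holds.

Let \(n\ge1\). A shape of degree \(n+1\) is a tree whose nodes and edges
are the elements of degrees \(n\) and \(n-1\) of its source horn. An
isomorphism of source horns therefore induces an isomorphism of trees.
By Lemma~\ref{lem-rigid}, M1 and M2 determine \(\eta\) and \(\mu\),
including the bijections on inputs. It remains to verify them for
\(Z^n\).

By B2 and Lemma~\ref{lem-horn}(2), a morphism \(\Lambda(\eta b)\to X\)
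amounts to its value at the unique node, an arbitrary element of
\(X(b)\). This gives M1.

For M2, note that \(\partial\omega_v\) is generated by the ports of
\(\omega_v\). A cocone with vertex \(X\) thus consists of morphisms
\(x^v\colon\Lambda\psi^v\to X\) and elements \(x_e\) as in
Lemma~\ref{lem-horn}(1), subject to
\begin{equation}
\label{eq-cocone}
  x_{vg}=x^v(tg)
\end{equation}
for all nodes \(v\) of \(\omega\) and ports \(g\) of \(\omega_v\). The
condition in Lemma~\ref{lem-horn}(1) can be dropped, since
\eqref{eq-cocone} gives \(x_{vg}\cdot h=x^v(tgh)\). Now describe each
\(x^v\) by its values on nodes and edges, using
Lemma~\ref{lem-horn}(2). The equations \eqref{eq-cocone} are exactly the
identifications in \eqref{eq-subst}. So a cocone amounts to a family of
elements on the nodes and edges of \(\omega\{\psi^v\}\) satisfying the
condition in Lemma~\ref{lem-horn}(2), that is, to a morphism
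\(\Lambda(\omega\{\psi^v\})\to X\). This correspondence is natural in
\(X\) and yields the pushout. On nodes and edges, its structure
morphisms are the canonical maps of B3, so the clauses on leaves, the
root, and inputs hold.
\end{proof}

\end{document}
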